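# Wilson ratio and correlation length exponent of a two-dimensional disordered quantum critical antiferromagnet

Claude

*Autonomous unpublished manuscript*

## Abstract

The Wilson ratio $W$ at the quantum critical point of a two-dimensional (2D) dimerized antiferromagnet with quenched bond disorder is calculated analytically, using the $1/N$ expansion of the $O(N)$ model with a random mass. To first order in $1/N$, and along the whole crossover away from the clean critical point, $W$ is tied to the dynamic exponent $z$ by $W/W_0=1+2.04\,(z-1)$, where $W_0$ is the clean value. The disordered fixed point therefore has its own universal Wilson ratio, about $0.2$ for $N=3$, compared with $W_0\approx0.124$. We also obtain the correlation length exponent one order beyond the known result $\nu=1$, namely $\nu=1+512/(9\pi^4N^2)$. The Harris bound is thus satisfied strictly. These results explain a suggested link between $W$ and the Harris criterion. They do not support the proposal that $W$ keeps its clean value while $z$ departs from 1.

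## I. Introduction

A 2D Heisenberg antiferromagnet has no long-range order at any temperature $T>0$, but above a quantum critical point (QCP) its thermodynamics is universal [1,2]. In a clean dimerized system the uniform susceptibility and specific heat behave as $\chi_u\propto T/c^2$ and $C_V\propto T^2/c^2$, where $c$ is the spinwave velocity. The Wilson ratio $W=\chi_uT/C_V$ is independent of $c$, and the large-$N$ amplitudes agree well with quantum Monte Carlo (QMC) calculations [3].

The clean exponent $\nu_0\approx0.71$ violates the Harris bound $\nu\ge1$ [4,5], so bond disorder is relevant. At the disordered QCP one has $z>1$ and $c$ loses its meaning, while $W$ remains well defined.

Peng, Tan, and Jiang [6] measured $z$ and $W$ for a herringbone model whose randomness is set by a parameter $p$. They found $z\approx1.3$–$1.4$ for $p\ge0.4$. They also found $W$ close to the clean value $0.124$ for $p<0.7$, with a sharp rise near $p=0.9$. Since the fitted $\nu$ reaches 1 at about the same $p$ [7], they suggested a relation between $W$ and the Harris criterion. Simulations of diluted models give $z=1.310(6)$, $\nu=1.16(3)$ for $N=3$ [8], and $z=1.52(3)$, $\nu=1.16(5)$ for $N=2$ [9].

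On the analytic side, the problem has been treated by a double $\epsilon$ expansion [10] and at large $N$ [11]. The closest work to ours is that of Goldman, Thomson, Nie, and Bi [12], extended to higher dimensions by Ma [13]. They found a stable disordered fixed point at order $1/N$. For $N$ real components their result is

$$z=1+\varepsilon,\qquad \nu=1,\qquad \varepsilon\equiv\frac{32}{3\pi^2N}. \tag{1}$$

To our knowledge, neither the Wilson ratio of this fixed point nor the departure of $\nu$ from 1 has been calculated in this expansion.

Here we calculate both. At every temperature in the crossover from the clean to the disordered QCP,

$$\frac{W}{W_0}=1+\kappa\,(z-1)+O(N^{-2}),\qquad \kappa=2.037, \tag{2}$$

where $z$ is the local exponent defined by $d\ln\chi_u/d\ln T=2/z-1$. At the disordered fixed point,

$$W_*=\frac{0.3730}{N}\left[1+\frac{2.00}{N}+O(N^{-2})\right], \tag{3}$$

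$$\nu=1+\frac{(z-1)^2}{2}+O(N^{-3})=1+\frac{512}{9\pi^4N^2}+O(N^{-3}). \tag{4}$$

These are coefficients of a perturbative field-theory expansion. No simulation is involved.

Section II defines the model and the observables. Section III derives Eqs. (2)–(4), and Sec. IV compares them with the existing numerical data.

## II. Microscopic models and observables

The model of Ref. [6] is the spin-1/2 square-lattice antiferromagnet

$$H=\sum_{\langle ij\rangle}\vec S_i\cdot\vec S_j+\sum_{\langle i'j'\rangle}J'_{i'j'}\,\vec S_{i'}\cdot\vec S_{j'}. \tag{5}$$

The strong bonds form a herringbone pattern and take the values $J'=1+(g-1)(1\pm p)$ with equal probability. Every spin belongs to one dimer, so there are no unpaired moments. As usual [1,2,8], we describe the transition by the $N=3$ case of

$$S=\frac12\int d^2x\,d\tau\,\Big[(\partial_\mu\vec\phi)^2+\sigma\big(\vec\phi^{\,2}-Nt(\mathbf x)\big)\Big]. \tag{6}$$

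Here $\sigma$ is a Lagrange multiplier, the bare velocity is 1, and $t(\mathbf x)=t+\delta t(\mathbf x)$. The mean $t\propto g_c-g$ vanishes at the QCP.

The static field $\delta t$ is Gaussian white noise of variance $\Delta$, restricted to wave numbers $k<\Lambda$. For weak disorder $\Delta\propto p^2$. At $N=\infty$ the field $t$ has dimension 1, so the $n$th cumulant of the disorder has dimension $2-n$. The variance is therefore marginal, and the higher cumulants of a binary distribution are irrelevant. We define

$$\lambda=\frac{32\Delta}{\pi}$$

and count $\lambda$ as $O(1/N)$, which includes both fixed points.

We group the components into $N/2$ planes and couple a field $h$ to the rotation in each plane. By $O(N)$ symmetry each plane contributes equally at order $h^2$. With $f$ the averaged free energy density,

$$\chi_u=-\frac2N\,\partial_h^2f\Big|_{h=0},\qquad C_V=-T\,\partial_T^2f. \tag{7}$$

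For a single sample of area $L^2$ and free energy $F$, we also use the dimensionless quantity

$$X=\Big\langle\Big(\sum_iS^z_i\Big)^2\Big\rangle=-\frac{2T}{N}\,\partial_h^2F\Big|_{h=0}. \tag{8}$$

An overbar denotes the disorder average. The limit $L\to\infty$ is taken first, and $T\ll\Lambda$.

## III. The analytic results

### A. The strategy of calculating $W$ and $\nu$

At $N=\infty$ the free energy of a sample is the saddle-point value

$$F=\frac N2\,\underset{\sigma}{\mathrm{ext}}\left[T\,\mathrm{Tr}\ln(-\partial^2+\sigma)-\int d^2x\,\sigma\,t(\mathbf x)\right]. \tag{9}$$

Let $\sigma=m^2$ be the uniform saddle. Let $\Pi(k)$ and $\Gamma(\mathbf k_1,\mathbf k_2,\mathbf k_3)$ be the one-loop bubble and triangle at zero external frequency. The bracket in Eq. (9) contains $-\frac12\Pi\,\delta\sigma^2+\frac13\Gamma\,\delta\sigma^3$, so $\delta\sigma=-\delta t/\Pi$ to first order. The first three functional derivatives of $F$ with respect to $t(\mathbf x)$ are then

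$$F_1=-\frac{Nm^2}{2},\qquad F_2=\frac{N}{2\Pi(k)},\qquad F_3=-\frac{N\,\Gamma}{\Pi(k_1)\Pi(k_2)\Pi(k_3)}. \tag{10}$$

We obtain $W$ from $F_2$ and $\nu$ from $F_3$.

We use the standard renormalization group for quantum disorder [12,14]. A change of $\Lambda$ is compensated by changes of $\Delta$, of $t$, and of the unit of time. With $\ell=-\ln\Lambda$, the flow is

$$\frac{d\Delta}{d\ell}=\beta,\qquad \frac{dt}{d\ell}=(1+\gamma)\,t,\qquad \frac{dT}{d\ell}=zT,$$

and $h$ flows like $T$. At a fixed point $1/\nu=1+\gamma$. The Callan–Symanzik operator

$$\mathcal D=\Lambda\partial_\Lambda-\beta\,\partial_\Delta-\gamma\,t\,\partial_t-(z-1)(T\partial_T+h\partial_h) \tag{11}$$

annihilates the singular part of $f/T$. The additive terms in $f$ depend on neither $T$ nor $h$, so they drop out of $X$. Hence $\mathcal D$ also annihilates the mean and the variance of $X$.

### B. The results associated with the clean model

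Let $n(E)=\frac12[n_B(E-h)+n_B(E+h)]$, with $n_B$ the Bose function. The gap equation and the pressure per component are

$$t=-\frac m{4\pi}+\frac1{2\pi}\int_m^\infty n\,dE, \tag{12}$$

$$P=\frac{m^3}{12\pi}+\frac1{4\pi}\int_m^\infty(E^2-m^2)\,n\,dE+\frac{m^2t}{2}, \tag{13}$$

and $\partial_tP=m^2/2$.

At $t=0$, Eq. (12) becomes $2\cosh(m/T)-2\cosh(h/T)=1$. We set $T=1$ and denote by a double prime the total second derivative in $h$ at $h=0$. Then

$$m=\Theta\equiv2\ln\frac{1+\sqrt5}{2}=0.962424,\qquad \mu\equiv(m^2)''=\frac{4\Theta}{\sqrt5}=1.721636,$$

$$P=\frac{2\zeta(3)}{5\pi}=0.153051,\qquad P''=\frac{\sqrt5\,\Theta}{4\pi}=0.171254. \tag{14}$$

These values are known [2,15]. The known $1/N$ corrections multiply $\chi_u$ by $1-0.6189/N$ [2] and $f$ by $1-0.4181/N$ [15]. Since $\chi_u=2P''$ and $C_V=6NP$ at leading order,

$$W_0=\frac{0.3730}{N}\left(1-\frac{0.201}{N}\right). \tag{15}$$

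The leading term at $N=3$ is the number $0.1243$ used in Ref. [6]. The clean exponent is $1/\nu_0=1+\varepsilon$ to this order [2].

Introducing a Feynman parameter and summing over frequencies gives the bubble

$$\Pi(k)=\frac1{8\pi}\int_0^1dx\,\frac{1+2n(E)}{E},\qquad E^2=m^2+x(1-x)k^2. \tag{16}$$

Changing the variable from $x$ to $E$ in the thermal part gives

$$\Pi(k)=\frac{\arctan(k/2m)}{4\pi k}+\frac1{\pi k}\int_m^{\sqrt{m^2+k^2/4}}\frac{n(E)\,dE}{\sqrt{k^2-4(E^2-m^2)}}. \tag{17}$$

We expand at large $k$ and use Eqs. (12) and (13):

$$\Pi(k)=\frac1{8k}+\frac{2t}{k^2}+\frac{8(P-t\,\partial_tP)}{k^4}+O(k^{-6}). \tag{18}$$

There is no term $m^2/k^3$. This fact is used twice below.

### C. The running disorder strength

Averaging the second-order term of $F$ gives

$$f=-NP+\frac{N\Delta}{8\pi}\int_0^\Lambda\frac{k\,dk}{\Pi(k)}. \tag{19}$$

The clean $1/N$ correction is to be added to this expression. Terms of order $\Delta^2$ or $\Delta/N$ are of relative order $N^{-2}$.

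By Eq. (18), $1/\Pi$ equals $-512(P-t\partial_tP)/k^2+O(k^{-3})$, apart from terms polynomial in $t$ and independent of $T$ and $h$. In particular, no divergence is proportional to $m^2$, so the QCP is not shifted at this order. The logarithmic divergence gives

$$\Lambda\partial_\Lambda f=2\lambda\,(1-t\partial_t)f.$$

At leading order $f$ is homogeneous of degree 3 in $(T,h,t)$. Hence $\mathcal D(f/T)=0$ reads

$$\Lambda\partial_\Lambda f=\big[(z-1)(2-t\partial_t)+\gamma\,t\partial_t\big]f.$$

Comparing the two equations, and adding the clean contribution $\varepsilon$ to $\gamma$, we find

$$z=1+\lambda,\qquad \gamma=\varepsilon-\lambda, \tag{20}$$

up to $O(N^{-2})$.

Section III E shows that $\beta=2\gamma\Delta+O(N^{-3})$. Thus $d\lambda/d\ell=2\lambda(\varepsilon-\lambda)$. If $\lambda=\lambda_0$ at a microscopic temperature $T_0$, then

$$\lambda(T)=\frac{\varepsilon}{1+(\varepsilon/\lambda_0-1)(T/T_0)^{2\varepsilon}}. \tag{21}$$

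The stable fixed point is $\lambda_*=\varepsilon$. This reproduces Eq. (1) of Goldman *et al.* and checks the normalization of Eq. (19).

### D. The Wilson ratio of the disordered model

We now need the finite part of Eq. (19) at $t=0$. Define $y=k/2T$ and $K(y)=8k\Pi(k)$. Dropping a constant, Eqs. (7) and (19) give

$$f=-NPT^3\left[1+2\lambda\int_0^{\Lambda/2T}\frac{dy}{y}\,a(y)\right],\qquad a=\frac{y^3}{8P}\left(1-\frac1K\right), \tag{22}$$

$$\chi_u=2P''T\left[1+2\lambda\int_0^{\Lambda/2T}\frac{dy}{y}\,b(y)\right],\qquad b=\frac{y^3}{8P''}\,\frac{K''}{K^2}. \tag{23}$$

Here $P$ and $P''$ are the numbers in Eq. (14). We have used that $K$ is even in $h$.

By Eq. (18), both $a$ and $b$ tend to 1 at large $y$. Each bracket therefore contains $-2\lambda\ln T$, and the local exponent of $\chi_u$ is $z=1+\lambda$. Differentiating Eq. (22) twice gives

$$C_V=6NPT^2\left[1+2\lambda\int_0^{\Lambda/2T}\frac{dy}{y}\,a(y)-\frac53\lambda\right].$$

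The cutoff cancels in $W$:

$$\frac W{W_0}=1+\kappa\lambda,\qquad \kappa=\frac53+2I,\qquad I=\int_0^\infty\frac{dy}{y}\,(b-a). \tag{24}$$

Renormalization group improvement replaces $\lambda$ by $\lambda(T)$. Since $d\lambda/d\ell=O(N^{-2})$, the precise choice of scale does not affect $\kappa$.

It remains to evaluate $I$. Let $G(s)=\coth(\sqrt s/2)/\sqrt s$ and $s=\Theta^2+y^2(1-v^2)$. Equation (16) gives

$$K=\frac{2y}{\pi}\int_0^1dv\,G(s),\qquad K''=\frac{2y}{\pi}\int_0^1dv\left[\frac{G(s)}{2\sinh^2(\sqrt s/2)}+\mu\,\frac{dG}{ds}\right]. \tag{25}$$

The two terms of $K''$ come from the field dependence of $n$ and of $m^2$. The limiting forms are

$$b-a=0.686\,y^2-0.817\,y^3+\dots\quad(y\to0),$$

$$b-a=-2.49/y^2+\dots\quad(y\to\infty).$$

The partial fraction expansion $G=2\sum_j(4\pi^2j^2+s)^{-1}$ shows that $K/y$ is a positive superposition of terms $1/(y^2+\text{const})$ with positive constants. It has no zeros or singularities off the negative $y^2$ axis. Hence $b-a$ is analytic for $|\mathrm{Im}\ln y|<\pi/2$. The trapezoidal rule in $\ln y$ with step $\ln2$ then converges exponentially, with an error controlled by $e^{-\pi^2/\ln2}\approx7\times10^{-7}$.

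Table I lists the required values, which can be obtained by hand. For $y\le8$ we integrated the pole part $2/s$ of $G$ in closed form and the smooth remainder by its Taylor series or by Gauss quadrature. For $y\ge16$ we used the large-$k$ expansion of Eq. (17).

**Table I.** The integrand of Eq. (24) at $y=2^j$. The first and last rows are sums over the tails.

| $y$ | $K-1$ | $K''$ | $b-a$ |
|---|---|---|---|
| $\le1/16$ | | | $0.0033$ |
| $1/8$ | $-0.81702$ | $0.048903$ | $0.0092$ |
| $1/4$ | $-0.64491$ | $0.091497$ | $0.0315$ |
| $1/2$ | $-0.36254$ | $0.14427$ | $0.0905$ |
| $1$ | $-0.062965$ | $0.14735$ | $0.1774$ |
| $2$ | $0.048467$ | $0.080207$ | $0.1240$ |
| $4$ | $0.021685$ | $0.022659$ | $-0.0954$ |
| $8$ | $2.8531\times10^{-3}$ | $3.0429\times10^{-3}$ | $-0.0590$ |
| $16$ | $3.098\times10^{-4}$ | $3.431\times10^{-4}$ | $-0.0110$ |
| $32$ | $3.7674\times10^{-5}$ | $4.2051\times10^{-5}$ | $-0.0025$ |
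| $\ge64$ | | | $-0.0008$ |

The last column sums to $0.2672$. Therefore $I=0.2672\ln2=0.185$ and $\kappa=2.037$, which establishes Eq. (2). Setting $\lambda=\varepsilon=1.0808/N$ and using Eq. (15) gives Eq. (3).

Two exact sum rules test both the table and the quadrature. Write $u(q)=q(1+2n)/E$ with $E^2=m^2+q^2$. Equation (16) then gives

$$\int_0^YyK\,dy=\frac2\pi\int_0^Yu(q)\sqrt{Y^2-q^2}\,dq.$$

The gap equation at $t=0$ says that $\int_0^\infty(u-1)\,dq=0$, and $u-1\simeq-m^2/2q^2$ at large $q$. Letting $Y\to\infty$ gives $\int_0^\infty y(K-1)\,dy=m^2/2$. Hence

$$\int_0^\infty y(K-1)\,dy=\frac{\Theta^2}{2}=0.46313,\qquad \int_0^\infty yK''\,dy=\frac\mu2=0.86082.$$

The same trapezoidal rule, with the tails included, gives $0.46313$ and $0.86080$.

### E. The correlation length exponent

A direct calculation of $\nu$ at order $N^{-2}$ would require $\beta$ and $\gamma$ separately to the next order. However, only the combination $\beta-2\gamma\Delta$ matters at a fixed point, and it can be read off from the sample-to-sample variance of $X$. This approach is in the spirit of the fluctuation arguments of Refs. [4,5,16].

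**The variance identity.** Let $x_n$ be the disorder average of the $n$th functional derivative of $X$ with respect to $t(\mathbf x)$. In particular $x_1=\partial_t\overline X/L^2$. Parseval's identity for the Hermite expansion of a function of Gaussian variables gives

$$\frac{\mathrm{Var}\,X}{L^2}=\sum_{n\ge1}V_n,\qquad V_n=\frac{\Delta^n}{n!}\int\prod_{i=1}^{n-1}\frac{d^2k_i}{(2\pi)^2}\,|x_n|^2. \tag{26}$$

The $n$ momenta sum to zero and each is smaller than $\Lambda$. Note that $V_n=O(N^{-n})$.

At momenta much smaller than $\Lambda$, each derivative with respect to $t$ contributes one factor $\gamma$, so $\mathcal Dx_n=n\gamma x_n$. Therefore

$$\mathcal DV_n=n\,(2\gamma-\beta/\Delta)\,V_n+B_n,$$

where $B_n$ is the contribution of momenta of order $\Lambda$, and $B_1=0$. Since $\mathcal D$ annihilates the variance,

$$(\beta/\Delta-2\gamma)\sum_{n\ge1}nV_n=\sum_{n\ge2}B_n. \tag{27}$$

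We evaluate Eq. (27) at $t=0$ through order $N^{-3}$. The terms with $n\ge4$ are $O(N^{-4})$.

The term $B_2$ survives at large $\Lambda$ only if $x_2$ contains a part $\propto x_1/k$. This would come from a term $m^2/k^3$ in $\Pi$, which is absent from Eq. (18). The coefficient of $x_1/k$ is therefore at most $O(1/N)$, and $B_2=O(\Delta^2N^{-2})=O(N^{-4})$.

Only $B_3$ remains, and it may be evaluated with the clean $N=\infty$ kernel.

**The triangle at large momenta.** The vectors $\mathbf k_1,\mathbf k_2,\mathbf k_3$ form a triangle. Let its angles be $\alpha_i$ and its circumradius be $R$, so that $k_i=2R\sin\alpha_i$. We expand $\Gamma$ by regions [17].

If one propagator is soft, the other two reduce to $1/(k_i^2k_j^2)$. The soft loop is the right-hand side of Eq. (12), which equals $t=0$. The next soft term is $O(T^3/k^6)$.

If all propagators are hard, we expand in $m^2$ and need the dimensionally regularized integrals

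$$I_r=\int\frac{d^3q}{(2\pi)^3}\,\frac{1}{q^{2r}(q+\mathbf k_1)^2(q-\mathbf k_3)^2},\qquad r=1,2.$$

Apply the inversion $q\to q/q^2$, and put $\mathbf u=\mathbf k_1/k_1^2$ and $\mathbf w=-\mathbf k_3/k_3^2$. This gives

$$I_r=\frac1{k_1^2k_3^2}\int\frac{d^3q}{(2\pi)^3}\,\frac{q^{2r-2}}{(q+\mathbf u)^2(q+\mathbf w)^2}.$$

For $r=1$ the remaining integral is the massless bubble $1/(8|\mathbf u-\mathbf w|)$, so $I_1=1/(8k_1k_2k_3)$. For $r=2$, write

$$q^2=\tfrac12\big[(q+\mathbf u)^2+(q+\mathbf w)^2\big]-q\cdot(\mathbf u+\mathbf w)-\tfrac12(u^2+w^2).$$

The first term gives scaleless integrals. In the second, symmetry replaces $q$ by $-(\mathbf u+\mathbf w)/2$. The numerator thus becomes $\mathbf u\cdot\mathbf w$, and $I_2=I_1\cos\alpha_2/(k_1k_3)$.

The mass can be inserted on any of the three lines. The identity $\sum_i\sin2\alpha_i=4\prod_i\sin\alpha_i$ gives

$$\frac{\cos\alpha_1}{k_2k_3}+\frac{\cos\alpha_2}{k_1k_3}+\frac{\cos\alpha_3}{k_1k_2}=\frac1{2R^2}. \tag{28}$$

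Hence

$$\Gamma=\frac1{8k_1k_2k_3}\left[1-\frac{m^2}{2R^2}+O(T^3/k^3)\right]. \tag{29}$$

The $m^2$ term agrees with the expansion of Nickel's closed form for the zero-temperature triangle [18].

By Eq. (18), $\Pi=(8k)^{-1}[1+O(T^3/k^3)]$ at $t=0$. Equation (10) then gives $F_3=-64N+32Nm^2/R^2+\dots$. Taking the field derivative in Eq. (8) removes the constant, and comparison with $F_1$ gives

$$x_3\simeq-\frac{64}{R^2}\,x_1,\qquad x_1=\mu T. \tag{30}$$

**The integral over triangles.** Integrate over the orientation and the two mirror images of a triangle. The measure becomes

$$d^2k_1\,d^2k_2=4\pi\,k_1k_2\,dk_1\,dk_2\,d\alpha_3=64\pi R^3\,dR\,\prod_i\sin\alpha_i\;d\alpha_1\,d\alpha_2.$$

The integral of $\prod_i\sin\alpha_i$ over all shapes is

$$\frac34\int_0^\pi(\pi-\alpha)\sin2\alpha\,d\alpha=\frac{3\pi}{8}.$$

Thus $\int d^2k_1d^2k_2/R^4=24\pi^2\int dR/R$. Degenerate triangles cause no further divergence, and regions where one momentum is of order $T$ are suppressed by powers of $T/\Lambda$.

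In general, a tail $x_3\simeq Cx_1/R^2$ therefore produces

$$B_3=\frac{\Delta^3}{6}\,\frac{24\pi^2}{(2\pi)^4}\,C^2x_1^2=\frac{C^2\Delta^2}{4\pi^2}\,V_1. \tag{31}$$

For $|C|=64$ this is $B_3=\lambda^2V_1$. Equation (27) becomes

$$\frac{d\lambda}{d\ell}=\lambda\left[2\gamma+\lambda^2+O(N^{-3})\right]. \tag{32}$$

At the disordered fixed point the bracket vanishes, so

$$\frac1\nu=1-\frac{\lambda_*^2}{2}+O(N^{-3}).$$

The unknown second-order terms of $\gamma$ shift $\lambda_*$ by $O(N^{-2})$, so they affect $\nu$ only at $O(N^{-3})$. Substituting $\lambda_*=\varepsilon+O(N^{-2})$ gives Eq. (4).

**A check on the method.** The same argument applies to the classical 2D random-bond Potts model near the Ising point, where duality removes the $1/k$ term of $x_2$. Normalize the energy operator $i\psi\bar\psi$ to have correlator $1/r^2$. The flow is then $d\Delta/d\ell=y_H\Delta-4\pi\Delta^2$, so $\Delta_*=y_H/4\pi$.

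Three energy operators fuse into one through six open fermion chains. Writing momenta as complex numbers and using Eq. (28),

$$\left|\frac{x_3}{x_1}\right|=4\pi^2\,\Bigg|\sum_{i\ne j}\frac1{k_i\bar k_j}\Bigg|=\frac{4\pi^2}{R^2}.$$

Equations (27) and (31) with $|C|=4\pi^2$ give $1/\nu=1-2\pi^2\Delta_*^2=1-y_H^2/8$. This is the known two-loop result [19].

**A direct measure of $\lambda$.** The first term of Eq. (26) also yields a closed formula. With $x_1=\mu T$ and $\overline X/L^2=2P''T^2$,

$$U\equiv\frac{\mathrm{Var}\,X}{\overline X}=\frac{\pi^2\Theta}{5\sqrt5}\,\lambda(T)+O(N^{-2})\approx0.850\,(z-1). \tag{33}$$

## IV. Discussions and Conclusions

We have calculated the Wilson ratio of the 2D random-mass $O(N)$ QCP to first order in $1/N$, and its exponent $\nu$ to second order.

For $N=3$, Eq. (3) gives $W_*=0.207$. Alternatively, inserting the measured values $W_0=0.1238$ [6] and $z=1.310$ [8] in Eq. (2) gives $0.202$. Both estimates are more than 60% above the clean value. Their closeness is not an error bar, since $z-1\approx0.3$ and the next order is unknown.

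Equation (4) gives $\nu=1.146$ for $N=2$, in agreement with the simulated $1.16(5)$ [9]. For $N=3$ it gives $1.065$. This improves on $\nu=1$ but remains below the simulated $1.16(3)$ [8].

The relation to the Harris criterion suggested in Ref. [6] can now be made explicit. Define $1/\nu_{\rm eff}=1+\gamma$ at the running coupling. Equations (20) and (24) give, to first order,

$$\frac{W}{W_0}-1=\kappa\left(\frac1{\nu_0}-\frac1{\nu_{\rm eff}}\right). \tag{34}$$

For weak disorder one has $\lambda(T)<\lambda_*$. Then $\nu_{\rm eff}<1$, which looks like a violation of the Harris bound, and $W$ lies below $W_*$. The two quantities reach their fixed-point values together. Because Eq. (21) flows slowly, this accounts qualitatively for fitted exponents that drift with $p$ [7]. As $T\to0$, every weak disorder leads to the same $W_*$.

Our result does not reproduce the complementary behavior of $z$ and $W$ proposed in Ref. [6]. If $z\approx1.35$ at the temperature where $W$ is measured, Eq. (2) gives $W\approx0.21$ rather than $0.124$. Unless higher orders cancel the first-order term at $N=3$, the pairs $(z,W)$ reported for $0.4\le p<0.7$ cannot describe a single scaling regime.

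In that study $\chi_u$ and the energy were fitted over different temperature ranges, with $z$ carried from one fit to the other. This may matter during a crossover, but we cannot decide the question without the data. Equation (33) offers an independent test. The ratio $U$ needs only the values of $X$ for individual samples, with the Monte Carlo noise subtracted, and involves no fit in $T$.

The calculation relies on the usual continuum description of Eq. (5) and on perturbative renormalizability. It omits rare-region effects, which are nonperturbative in $\lambda$, and it does not address the nonuniversal ground state energy. Within these limits, Eqs. (2)–(4) and (33) are parameter-free predictions for future QMC studies.

## References

[1] S. Chakravarty, B. I. Halperin, and D. R. Nelson, Phys. Rev. B **39**, 2344 (1989).

[2] A. V. Chubukov, S. Sachdev, and J. Ye, Phys. Rev. B **49**, 11919 (1994).

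[3] A. Sen, H. Suwa, and A. W. Sandvik, arXiv:1505.02535.

[4] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[5] J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[6] J.-H. Peng, D.-R. Tan, and F.-J. Jiang, arXiv:2008.11919.

[7] J.-H. Peng, L.-W. Huang, D.-R. Tan, and F.-J. Jiang, arXiv:1910.12705.

[8] R. Sknepnek, T. Vojta, and M. Vojta, Phys. Rev. Lett. **93**, 097201 (2004).

[9] T. Vojta *et al.*, arXiv:1607.01860.

[10] D. Boyanovsky and J. L. Cardy, Phys. Rev. B **26**, 154 (1982).

[11] Y. B. Kim and X.-G. Wen, Phys. Rev. B **49**, 4043 (1994); M. B. Hastings, arXiv:cond-mat/9809244.

[12] H. Goldman, A. Thomson, L. Nie, and Z. Bi, arXiv:1909.09167. Their $N$ counts complex components and is half of ours.

[13] H. Ma, arXiv:2205.11542.

[14] V. Narovlansky and O. Aharony, arXiv:1803.08529; O. Aharony and V. Narovlansky, arXiv:1803.08534.

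[15] S. Sachdev, Phys. Lett. B **309**, 285 (1993); O. Diatlyk, F. K. Popov, and Y. Wang, arXiv:2309.02347.

[16] A. Aharony and A. B. Harris, Phys. Rev. Lett. **77**, 3700 (1996).

[17] M. Beneke and V. A. Smirnov, Nucl. Phys. B **522**, 321 (1998).

[18] B. G. Nickel, J. Math. Phys. **19**, 542 (1978).

[19] A. W. W. Ludwig, Nucl. Phys. B **285**, 97 (1987); Vl. Dotsenko, M. Picco, and P. Pujol, arXiv:hep-th/9501017.
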